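\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Bowen balls and SRB measures on coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Arnaudon, De Castro and Holm showed that noise and double bracket dissipation on a compact coadjoint orbit produce a random attractor, which supports an SRB measure if the top Lyapunov exponent is positive.
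We give a short proof that does not invoke the theorem of Ledrappier and Young on which theirs rests, and which reproves that theorem.
It consists of one volume estimate for Bowen balls and one covering argument.
Non-compact orbits are included under the usual stationarity and integrability hypotheses.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A mechanical system with a Lie group of symmetries reduces to a flow on the coadjoint orbits of that group. This flow can be perturbed without leaving the orbits, both by transport noise \cite{Hol15} and by double bracket dissipation \cite{BKMR96,GBH13}. Arnaudon, De Castro and Holm \cite{ACH16} combined the two perturbations. Their main theorem says that the resulting system has a random attractor, and that this attractor supports a Sinai--Ruelle--Bowen (SRB) measure when the top Lyapunov exponent is positive.

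The difficulty lies in the SRB property, that is, in the absolute continuity of conditional measures on unstable manifolds. In \cite{ACH16} it is obtained by checking H\"ormander's condition and quoting a theorem of Ledrappier and Young \cite{LY88} on random diffeomorphisms of compact manifolds. We know of two routes to that theorem. The original one establishes Pesin's entropy formula and then adapts the entropy characterisation of SRB measures from \cite{LY85}; see \cite{LQ95} for a full account and \cite{LZ26} for stochastic equations on $\mathbb R^d$. The second, due to Blumenthal and Young \cite{BY19}, is geometric and assumes a continuous stationary density. It transports pieces of the stationary measure from the remote past by graph transforms in Lyapunov charts, and shows that they accumulate on a stack of unstable leaves with bounded conditional densities. This route has recently been extended to Hilbert spaces in \cite{LLLZ26}.

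Our approach is to show that a set which is negligible on each unstable leaf has no density points. Density is measured in backward Bowen balls of exponentially shrinking radius. An explicit change of variables, with Jacobian bounded independently of time, makes such a ball comparable to the product of an unstable disc and a convex set. The leafwise negligible set therefore fills a vanishing fraction of the ball. On the other hand, in any metric space, the points at which a set has small density carry little mass. No entropy, Lyapunov norms, graph transforms, stacks or holonomies are needed, and we never compare the unstable leaves of two different points. Zero exponents require no separate treatment.

Several ingredients are borrowed. Working with a finite past, where the stationary density is still visible, is the starting point of \cite{BY19}. Volume estimates for Bowen balls go back to \cite{BR75}, and exponentially shrinking balls are used by Ben Ovadia and Rodriguez Hertz \cite{BORH23a,BORH23b} in their study of local entropy and of limits of volume. Density points for dynamically defined sets appear in the work of Pugh and Shub \cite{PS00}. The change of variables is the classical Lyapunov--Perron map \cite{Per29}, and the identification of the smallest attractor follows Kuksin and Shirikyan \cite{KS04}.

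\subsection*{Contributions and plan of this work}
Section~\ref{flows} sets up the stochastic flow. Section~\ref{attractors} proves the main theorem, Theorem~\ref{main}; the new steps are Lemma~\ref{volume} and Proposition~\ref{null}. No result of \cite{ACH16} is used. On compact orbits, and so for every compact semi-simple Lie algebra, we need no additional hypothesis. On other orbits we assume the usual conditions under which sample measures and unstable manifolds are defined. Some restriction is unavoidable: the existence of an attractor is stated in \cite{ACH16} for every Lie group, but it can fail for $SL(2,\mathbb R)$, see Remark~\ref{sl2}. Section~\ref{examples} comments on the rigid body and the heavy top.

\section{Stochastic dissipative flows on coadjoint orbits}\label{flows}

\subsection{The equation of motion}
Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$, and let $\cO\subset\mathfrak g^*$ be a coadjoint orbit of dimension $d$. The equation studied in \cite{ACH16} is
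\begin{align}\label{SDE}
d\mu+\ad^*_{\frac{\partial h}{\partial\mu}}\mu\,dt
+\theta\,\ad^*_{\frac{\partial C}{\partial\mu}}\left[\frac{\partial C}{\partial\mu},\frac{\partial h}{\partial\mu}\right]^\flat dt
+\sum_i\ad^*_{\sigma_i}\mu\circ dW^i_t=0 .
\end{align}
Here $h$ is a smooth Hamiltonian, $C$ is a smooth Casimir, $\theta>0$, and $\flat:\mathfrak g\to\mathfrak g^*$ is a linear isomorphism. As in the SRB theorem of \cite{ACH16}, the finitely many constant vectors $\sigma_i$ span $\mathfrak g$.

Since $C$ is invariant, $\partial C/\partial\mu$ commutes with the isotropy algebra $\mathfrak g_\mu$. The dissipative term therefore annihilates $\mathfrak g_\mu$, which means that it is tangent to $\cO$. Thus \eqref{SDE} is an equation on $\cO$ with a smooth drift, which we call $b$. It is elliptic, because the vectors $\ad^*_{\sigma_i}\mu$ span $T_\mu\cO$. From now on, points of $\cO$ are written $x,y$.

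\subsection{Stationary and sample measures}
We represent the noise as a sequence $\omega=(\omega_j)_{j\in\mathbb Z}$, where $\omega_j$ is the path of Wiener increments over $[j,j+1]$. The space $\Omega$ of such sequences is Polish and carries a product measure $\mathbb P$, with expectation $\E$. Let $\tau_t$ be the time shift and let $\cF_n=\sigma(\omega_j:j\ge-n)$. We fix a Riemannian metric on $\cO$, with volume $m$.

We work under two hypotheses, both of which will be verified for compact orbits. The first is the following.
\begin{itemize}
\item[(H1)] Equation \eqref{SDE} generates a cocycle $\varphi(t,\omega)$, $t\ge0$, of smooth embeddings of $\cO$ into itself, and it has a stationary probability measure $\rho$.
\end{itemize}
By ellipticity the transition probabilities $p_t(x,\cdot)$ have positive densities. Hence $\rho\ll m$, and by Doob's theorem \cite{KuS15} we have $p_t(x,\cdot)\to\rho$ in total variation for every $x$.

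Write $f^t_\omega=\varphi(t,\tau_{-t}\omega)$ for the flow from time $-t$ to time $0$. We recall some standard facts, for which see \cite[Chapter 1]{Arn98}. The weak limits
\[
\rho_\omega=\lim_{t\to\infty}(f^t_\omega)_*\rho
\]
exist almost surely and are called the \emph{sample measures}. They depend only on the past, have mean $\rho$, and satisfy $\varphi(t,\omega)_*\rho_\omega=\rho_{\tau_t\omega}$. The measure $\Q(d\omega,dx)=\mathbb P(d\omega)\rho_\omega(dx)$ is invariant and ergodic for the map $T(\omega,x)=(\tau_1\omega,\varphi(1,\omega)x)$, which is invertible modulo null sets.

Now $\rho_\omega=(f^n_\omega)_*\rho_{\tau_{-n}\omega}$, and $\rho_{\tau_{-n}\omega}$ is independent of $\cF_n$. Writing $Y_\omega$ for the fibre of a set $Y\subset\Omega\times\cO$, we obtain
\begin{align}\label{past}
\Q(Y)=\E\,\rho\big((f^n_\omega)^{-1}Y_\omega\big)\qquad\text{for all } Y\in\cF_n\otimes\mathcal B(\cO).
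\end{align}

The second hypothesis is the usual integrability condition of smooth ergodic theory.
\begin{itemize}
\item[(H2)] There is a function $\ell\ge1$ with $\log\ell\in L^1(\Q)$ such that the following holds for almost every $z=(\omega,x)$. The injectivity radius at $x$ exceeds $1/\ell(z)$. On the ball $|u|\le1/\ell(z)$ of $T_x\cO$, the Jacobian of $\exp_x$ lies in $[\frac12,2]$, and the map
\[
F_z=\exp^{-1}_{\varphi(1,\omega)x}\circ\,\varphi(1,\omega)\circ\exp_x
\]
is defined and satisfies $\|D^2F_z\|\le\ell(z)$ and $\|DF_z(0)^{\pm1}\|\le\ell(z)$.
\end{itemize}

\subsection{Compact orbits}
\begin{proposition}\label{compact}
If $\cO$ is compact, then {\rm(H1)} and {\rm(H2)} hold, with $\ell$ constant.
\end{proposition}

\begin{proof}
On a compact manifold, a smooth stochastic equation generates a cocycle of diffeomorphisms \cite[Chapter 2]{Arn98}, and has a stationary measure by the Krylov--Bogolyubov argument. This is (H1).

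On the linear span of $\cO$, the operators $\Ad^*_g$ form a bounded group, so they preserve an inner product. Give $\cO$ the induced metric. As in \cite{ACH16}, we remove the noise by a change of variables. The solution $g_t$ of the linear equation $dg_t=-\sum_i\ad^*_{\sigma_i}g_t\circ dW^i_t$, $g_0=I$, lies in $\Ad^*_G$ and is thus an isometry of $\cO$. The map $\psi_t=g_t^{-1}\varphi(t,\omega)$ solves the ordinary differential equation $\dot\psi_t=g_t^{-1}b(g_t\psi_t)$, whose vector field has the same $C^2$ norm as $b$. Gronwall's inequality bounds the $C^2$ norms of $\psi_1^{\pm1}$, and hence of $\varphi(1,\omega)^{\pm1}$, independently of $\omega$.
\end{proof}

\section{Random attractors}\label{attractors}

\subsection{The smallest attractor}
A random closed set $A(\omega)$ \emph{attracts} $x$ if $\dist(f^t_\omega x,A(\omega))\to0$ in probability as $t\to\infty$. By a \emph{random attractor} we mean a random compact set which attracts every point and satisfies $\varphi(t,\omega)A(\omega)=A(\tau_t\omega)$. This includes the global pull-back attractor, which attracts all compact sets almost surely. On a compact orbit the global attractor exists and is $\cO$ itself, since the maps $\varphi(t,\omega)$ are onto. The informative attractor is therefore the smallest one.

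\begin{theorem}\label{attractor}
Assume {\rm(H1)}. Every random attractor contains $\supp\rho_\omega$. If there is a random attractor, in particular if $\cO$ is compact, then $\supp\rho_\omega$ is itself a random attractor.
\end{theorem}

\begin{proof}
Let $A$ be a random closed set and put $\phi(\omega,y)=\min\{1,\dist(y,A(\omega))\}$. We claim that, for every $x$,
\begin{align}\label{mixing}
\lim_{t\to\infty}\E\,\phi(\omega,f^t_\omega x)=\int\phi\,d\Q .
\end{align}
Let $\phi_n$ be obtained from $\phi$ by integrating out the $\omega_j$ with $j<-n$. For $t>n$, the point $f^t_\omega x$ is the image under $f^n_\omega$ of a point which is independent of $\cF_n$ and has law $p_{t-n}(x,\cdot)$. So \eqref{mixing} holds for $\phi_n$, by \eqref{past}. For any compact $J\subset\cO$, replacing $\phi$ by $\phi_n$ changes each side of \eqref{mixing}, in the limit, by at most $\E\sup_J|\phi-\phi_n|+\rho(\cO\setminus J)$. The first term tends to zero by martingale convergence, as all these functions are $1$-Lipschitz in $y$. The claim follows.

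Thus $A$ attracts every point if and only if $\rho_\omega(A(\omega))=1$ almost surely. Finally, if $\supp\rho_\omega$ lies in a random attractor then it is compact, and $\varphi(t,\omega)$ maps it onto $\supp\rho_{\tau_t\omega}$.
\end{proof}

\begin{remark}[Non-compact orbits]\label{sl2}
Take $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$ and $h=C=\frac12\kappa(\mu,\mu)$, where $\kappa$ is the Killing form. Let $\cO$ be one sheet of a two-sheeted hyperboloid. The drift vanishes, so the flow is linear and preserves the Liouville volume of $\cO$, which is infinite. Suppose there were a random attractor, and let $U(\omega)$ be a compact neighbourhood of it. For every compact $J\subset \cO$ we would have
\[
\vol U(\omega)\ge\vol\{x\in J:f^t_\omega x\in U(\omega)\}\longrightarrow\vol J
\]
in probability, which is impossible. So there is no random attractor, although tangent vectors grow exponentially in the norm of $\mathfrak g^*$ by Furstenberg's theorem \cite{Fur63}.
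\end{remark}

\subsection{Lyapunov exponents and unstable manifolds}
From here on we assume (H1), (H2), and that the top Lyapunov exponent $\lambda_+$ is positive. For $j\in\mathbb Z$, write $z_j=T^jz=(\tau_j\omega,x_j)$ and let $L^j(z):T_x\cO\to T_{x_j}\cO$ be the derivative cocycle. The multiplicative ergodic theorem \cite[Chapters 3 and 4]{Arn98} gives an invariant splitting $T_x\cO=E^u\oplus E^{cs}$, with projections $\pi^u$ and $\pi^{cs}$, corresponding to the positive and the non-positive exponents. Let $k=\dim E^u\ge1$, and fix $a>0$ smaller than every positive exponent. Then
\[
K(z)=\max\Big\{\sup_{j\le0}e^{-aj}\|L^j(z)\pi^u\|,\ \sup_{j\ge0}e^{-aj}\|L^j(z)\pi^{cs}\|\Big\}
\]
is finite almost everywhere. Moreover,
\begin{align}\label{tempered}
\lim_{j\to-\infty}\frac1j\log K(z_j)=\lim_{j\to-\infty}\frac1j\log\ell(z_j)=0\qquad\text{almost everywhere}.
\end{align}
Indeed, the cocycle property gives $|\log K\circ T-\log K|\le a+2\log\ell$. So both limits exist by Birkhoff's theorem, and they vanish because both sequences tend to zero in measure.

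The unstable set of $z=(\omega,x)$ is
\[
W^u(z)=\Big\{y\in\bigcap_nf^n_\omega\cO:\ \limsup_{n\to\infty}\frac1n\log\dist\big((f^n_\omega)^{-1}x,(f^n_\omega)^{-1}y\big)<0\Big\}.
\]
For almost every $z$ it is an injectively immersed manifold of dimension $k$ \cite{Rue82,LQ95}, whose volume is the Hausdorff measure $\cH^k$. We need this fact only to state and interpret the following definition.

A measurable partition $\cP$ of $\Omega\times\cO$ is \emph{subordinate} to $W^u$ if, for almost every $z$, the atom $\cP(z)$ lies in $\{\omega\}\times W^u(z)$ and contains a neighbourhood of $x$ in that leaf. The sample measures are \emph{SRB measures} if, for every such partition, almost all conditional measures of $\Q$ on the atoms are absolutely continuous with respect to $\cH^k$. This is the standard definition; see \cite{LY88,BY19}.

\subsection{The volume of Bowen balls}
Fix $\omega$. For $y\in f^n_\omega\cO$ and $-n\le j\le0$, let $y_j$ be the position at time $j$ of the trajectory with $y_0=y$. On $f^n_\omega\cO$ we define a metric and a measure by
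\[
\dist_n(x,y)=\max_{-n\le j\le0}e^{-aj}\dist(x_j,y_j),\qquad m_n=(f^n_\omega)_*m ,
\]
and we write $B_n(x,r)$ for the open balls of $\dist_n$. These objects depend on $\omega$ only through $\cF_n$.

\begin{lemma}\label{volume}
There is a measurable function $R>0$ with the following property for almost every $z=(\omega,x)$. Let $Z_1\supset Z_2\supset\cdots$ be closed subsets of $\cO$ whose intersection meets $W^u(z)$ in an $\cH^k$-null set. Then, for $0<2r<R(z)$,
\[
\lim_{n\to\infty}\frac{m_n\big(Z_n\cap B_n(x,2r)\big)}{m_n\big(B_n(x,r)\big)}=0 .
\]
\end{lemma}

\begin{proof}
Abbreviate $K_j=K(z_j)$, $\ell_j=\ell(z_j)$ and $F_j=F_{z_j}$. Write $F_j=L_j+N_j$ with $L_j=DF_j(0)$, so that $N_j(0)=0$ and $\|DN_j(u)\|\le\ell_j|u|$. By \eqref{tempered} there is a largest $R=R(z)>0$ such that
\begin{align}\label{R}
R\,\ell_je^{aj}\le1\quad\text{for all }j\le0,\qquad R\sum_{i<0}K_{i+1}\ell_ie^{ai}\le\frac12 .
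\end{align}
Fix $n$, and equip $X=\bigoplus_{j=-n}^0T_{x_j}\cO$ with the norm $\|u\|=\max_je^{-aj}|u_j|$. Call $u\in X$ a \emph{trajectory} if $u_{j+1}=F_j(u_j)$ for all $j$, and a \emph{linear trajectory} if $u_{j+1}=L_ju_j$ for all $j$. We measure sets of either kind by the Lebesgue measure of their initial values $u_{-n}$. For $s\le R$, the charts $y_j=\exp_{x_j}u_j$ identify $B_n(x,s)$ with the set of trajectories of norm less than $s$. Under this identification, $m_n$ agrees with the measure just defined up to a factor of $2$.

\smallskip
(1) \emph{Straightening the trajectories.} For $-n\le i<0$ and $w\in T_{x_{i+1}}\cO$, define $\Gamma_iw\in X$ by
\[
(\Gamma_iw)_j=
\begin{cases}
\ \ L^{j-i-1}(z_{i+1})\,\pi^{cs}w, & j>i,\\
-L^{j-i-1}(z_{i+1})\,\pi^{u}w, & j\le i.
\end{cases}
\]
Then $(\Gamma_iw)_{j+1}-L_j(\Gamma_iw)_j$ equals $w$ for $j=i$ and vanishes otherwise. Also $(\Gamma_iw)_0\in E^{cs}$ and $\|\Gamma_iw\|\le K_{i+1}e^{-ai}|w|$. On the ball $\|u\|<R$, set
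\[
H(u)=u-\sum_{i=-n}^{-1}\Gamma_iN_i(u_i).
\]
For $v=H(u)$ we have
\begin{align}\label{conj}
v_{j+1}-L_jv_j=u_{j+1}-F_j(u_j),\qquad \pi^uv_0=\pi^uu_0 .
\end{align}
In particular, $u$ is a trajectory if and only if $v$ is a linear trajectory.

The derivative of $H$ is $I-S$, where $S=\sum_iS_i$ and $S_iw=\Gamma_iDN_i(u_i)w_i$. Each $S_i$ has rank at most $d$. Since $|u_i|\le Re^{ai}$ and $|w_i|\le e^{ai}\|w\|$, we have $\|S_i\|\le RK_{i+1}\ell_ie^{ai}$. Hence $\sum_i\|S_i\|\le\frac12$ by \eqref{R}, and $H-I$ is $\frac12$-Lipschitz. It follows that $H$ is injective and that $\|H(u)\|\le\frac32\|u\|$. By the contraction principle, every $v$ with $\|v\|<r/2$ equals $H(u)$ for some $u$ with $\|u\|<r$.

\smallskip
(2) \emph{The Jacobian.} For $p\ge1$, the rank bound gives
\[
|\Tr S^p|\le\sum_i|\Tr(S_iS^{p-1})|\le d\sum_i\|S_i\|\,\|S\|^{p-1}\le d\,2^{-p}.
\]
As $\log\det(I-S)=-\sum_{p\ge1}\Tr S^p/p$, we obtain $2^{-d}\le\det DH\le2^d$, whatever the value of $n$.

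This determinant is also the Jacobian of $H$ restricted to trajectories. To see this, consider
\[
\Lambda(u)=\big(u_{-n},(u_{j+1}-F_j(u_j))_j\big),\qquad \Lambda_0(v)=\big(v_{-n},(v_{j+1}-L_jv_j)_j\big).
\]
Both maps are injective, and their derivatives are triangular with unit diagonal. By \eqref{conj}, the map $\Lambda_0\circ H\circ\Lambda^{-1}$ has the form $(y,w)\mapsto(\Phi(y,w),w)$, so $\det D_y\Phi=\det DH$. But $\Phi(\cdot,0)$ is exactly the map $u_{-n}\mapsto v_{-n}$ induced by $H$ on trajectories. Thus $H$ carries $m_n$ to the measure on linear trajectories, up to a factor of $2^{d+1}$.

\smallskip
(3) \emph{Comparing the volumes.} A linear trajectory splits as $v=v^u+v^{cs}$, where
\[
\|v^u\|\le K_0|\pi^uv_0|,\qquad \|v^{cs}\|\le(1+K_0)\|v\| .
\]
The pair $(\pi^uv_0,v^{cs})$ is a system of linear coordinates on the space of linear trajectories. Hence there is a constant $\gamma_n>0$ such that, for Borel sets $E\subset E^u$ of Lebesgue measure $|E|$, the set
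\[
\Pi(E,s)=\{v:\ \pi^uv_0\in E,\ \|v^{cs}\|<s\}\quad\text{has measure}\quad\gamma_n\,s^{d-k}|E| .
\]
Let $\Delta$ be the open ball of radius $r/(4K_0)$ in $E^u$, and put
\[
\overline B_n=\{y:\dist_n(x,y)\le2r\},\qquad E_n=\pi^u\exp_x^{-1}(Z_n\cap\overline B_n).
\]
By step (1), the image of $B_n(x,r)$ under $H$ contains $\Pi(\Delta,r/4)$, while the image of $Z_n\cap B_n(x,2r)$ is contained in $\Pi(E_n,3r(1+K_0))$. The constant $\gamma_n$ cancels, and step (2) gives
\[
\frac{m_n\big(Z_n\cap B_n(x,2r)\big)}{m_n\big(B_n(x,r)\big)}\le4^{d+1}\big(12(1+K_0)\big)^{d-k}\,\frac{|E_n|}{|\Delta|}.
\]
The sets $Z_n\cap\overline B_n$ are compact and decreasing, and $\bigcap_n\overline B_n\subset W^u(z)$ by the definition of $W^u(z)$. So the $E_n$ decrease to a Lipschitz image of an $\cH^k$-null set. Since $\dim E^u=k$, we conclude that $|E_n|\to0$.
\end{proof}

\subsection{The SRB property}

\begin{proposition}\label{null}
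Let $Z\subset\Omega\times\cO$ be a Borel set such that $\cH^k(Z_\omega\cap W^u(z))=0$ for almost every $z=(\omega,x)\in Z$. Then $\Q(Z)=0$.
\end{proposition}

\begin{proof}
By inner regularity we may assume that $Z$ is compact. Let $Z^n$ be the set of points obtained from points of $Z$ by changing the $\omega_j$ with $j<-n$ arbitrarily. By compactness, the sets $Z^n$ are closed, belong to $\cF_n\otimes\mathcal B(\cO)$, and decrease to $Z$.

Fix $r,\epsilon>0$, a compact set $J\subset\cO$, and a compact neighbourhood $J'$ of $J$. (If $\cO$ is compact, take $J=J'=\cO$.) Let $Y^n$ be the set of $(\omega,x)\in Z^n$ such that $x\in f^n_\omega J$ and
\begin{align}\label{thin}
m_n\big(Z^n_\omega\cap B_n(x,2r)\big)<\epsilon\,m_n\big(B_n(x,r)\big).
\end{align}
This set also belongs to $\cF_n\otimes\mathcal B(\cO)$.

For fixed $\omega$, choose a maximal family of points $x^i\in Y^n_\omega$ whose mutual $\dist_n$-distances are at least $2r$. The balls $B_n(x^i,2r)$ cover $Y^n_\omega$. The balls $B_n(x^i,r)$ are disjoint, and they lie in $f^n_\omega J'$ once $re^{-an}<\dist(J,\cO\setminus J')$. Summing \eqref{thin} over $i$ gives
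\[
m\big((f^n_\omega)^{-1}Y^n_\omega\big)=m_n(Y^n_\omega)\le\epsilon\,m(J').
\]
By \eqref{past}, for all large $n$,
\[
\Q(Y^n)\le\delta(\epsilon):=\sup\{\rho(E):m(E)\le\epsilon\,m(J')\},
\]
and $\delta(\epsilon)\to0$ as $\epsilon\to0$ because $\rho\ll m$.

By Lemma~\ref{volume}, almost every $z\in Z$ with $R(z)>2r$ satisfies \eqref{thin} for all large $n$. Such a point belongs to $Y^n$ unless $x\notin f^n_\omega J$, an event of probability $\rho(\cO\setminus J)$. Therefore
\[
\Q\big(Z\cap\{R>2r\}\big)\le\delta(\epsilon)+\rho(\cO\setminus J).
\]
Let $\epsilon\to0$, then let $J$ exhaust $\cO$, and then let $r\to0$.
\end{proof}

To pass to conditional measures we use an elementary density theorem \cite[Theorem 6.9]{Mat95}, applied in charts. For a finite Borel measure $\nu$ on $\cO$, put
\[
\Theta(\nu,y)=\limsup_{s\to0}s^{-k}\nu(B(y,s)),
\]
where $B(y,s)$ is the Riemannian ball. Then $\{\Theta(\nu,\cdot)=\infty\}$ is $\cH^k$-null, and the restriction of $\nu$ to its complement is absolutely continuous with respect to $\cH^k$.

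\begin{theorem}\label{main}
Let $\cO$ be a compact coadjoint orbit, or any coadjoint orbit on which {\rm(H1)} and {\rm(H2)} hold. If the top Lyapunov exponent of \eqref{SDE} is positive, then the sample measures $\rho_\omega$ are SRB measures, and they are carried by every random attractor. Whenever a random attractor exists, which is always the case for compact $\cO$, the smallest one is exactly the support of $\rho_\omega$.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{compact} and Theorem~\ref{attractor}, only the SRB property remains. Let $\cP$ be subordinate to $W^u$, and let $\Q_z$ be the conditional measure on $\cP(z)$, viewed as a measure on $\cO$. We restrict to a Borel set of full measure on which the conditions defining subordination hold, $W^u(z)$ is a manifold, and $z\mapsto\Q_z$ is Borel and constant on atoms. Within this set, let
\[
Z=\{z=(\omega,x):\ \Theta(\Q_z,x)=\infty\}.
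\]
By the density theorem, $Z$ meets each atom in an $\cH^k$-null set. A leaf has $\sigma$-finite $\cH^k$ measure, so it contains only countably many disjoint $k$-discs. Hence, for $z\in Z$, the set $Z_\omega\cap W^u(z)$ is covered by countably many atoms, and is $\cH^k$-null. Proposition~\ref{null} gives $\Q(Z)=0$. Thus almost every $\Q_z$ is concentrated on $\{\Theta(\Q_z,\cdot)<\infty\}$, and is absolutely continuous with respect to $\cH^k$.
\end{proof}

\begin{corollary}\label{general}
Consider independent, identically distributed $C^2$ embeddings of a Riemannian manifold into itself, measurably parametrised by a Polish space. Let $\rho\ll m$ be an ergodic stationary probability measure for which {\rm(H2)} holds and $\lambda_+>0$. Then its sample measures are SRB measures.
\end{corollary}

\begin{proof}
The proof of the SRB property used only these assumptions and \eqref{past}, which follows from independence.
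\end{proof}

\begin{remark}[The Ledrappier--Young theorem]
For random diffeomorphisms $f$ of a compact manifold, (H2) holds as soon as $\log^+\|f^{\pm1}\|_{C^2}$ is integrable. Corollary~\ref{general} therefore contains the SRB theorems of \cite{LY88,BY19} for ergodic stationary measures with a density. The density need not be continuous.
\end{remark}

\section{Examples: the rigid body and the heavy top}\label{examples}

The coadjoint orbits of $SO(3)$ and $SO(4)$ are compact. Theorem~\ref{main} therefore applies to the stochastic dissipative rigid bodies of \cite{ACH16}, for every inertia tensor and every $\theta>0$, as soon as $\lambda_+>0$. For $SO(3)$, numerical evidence that $\lambda_+>0$ in a range of parameters is given in \cite{ACH16}.

The heavy top lives on a non-compact orbit of a semidirect product, and its noise is degenerate when the stochastic potentials do not involve the advected variable. Corollary~\ref{general} does not require ellipticity. It gives the SRB property for such semidirect product systems whenever they generate a flow with an ergodic stationary density satisfying (H2) and $\lambda_+>0$. We have not verified these conditions for the heavy top.

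\section{Conclusion and open problems}

The SRB property of \eqref{SDE} comes from two observations. Given a finite stretch of past noise, the state is distributed as the image of a measure with a density. Over the same stretch, a Bowen ball is comparable to a product, uniformly in the length of the stretch. The mechanical structure of the equation enters only through ellipticity and the bounds of Proposition~\ref{compact}.

Two questions are left open by this work.
\begin{itemize}
\item For which Hamiltonians and Casimirs do (H1) and (H2) hold on non-compact orbits? Remark~\ref{sl2} shows that semi-simplicity is not enough.
\item When $\lambda_+>0$ on a compact orbit, under what conditions is the smallest attractor $\supp\rho_\omega$ the whole orbit?
\end{itemize}

\end{document}
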